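\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{H_{\mathrm S}}

\begin{document}

\title{Exact determination of intrinsic switching field distributions in perpendicular recording media: the loop closure method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the intrinsic switching field distribution of exchange-coupled hysterons can be determined exactly from magnetization data, at any strength of the ferromagnetic coupling $J$ and without assuming its shape. The mean-field $\Delta H(M,\Delta M)$ method, by comparison, is accurate only when the width of the distribution is about $20J$ or more. We prove that just before a minor loop closes, the only grains that have not yet returned are single reversed grains in an unreversed environment. The last segment of the loop is therefore a rescaled copy of the cumulative distribution. This gives a closed-form inversion, with a confidence band that holds for a single finite sample and does not involve $J$. The result extends to irregular grain networks with nonuniform exchange. We also prove that the major loop and the ordinary recoil curves uniquely determine $J$ and any continuous distribution of unbounded support, on finite and infinite lattices. Strong coupling reduces the closure signal, for which we give lower bounds, but does not bias it.
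\end{abstract}

\maketitle

\section{Introduction}

A bit in a perpendicular recording medium is stored in a small number of grains, so the spread of their switching fields limits the density at which the medium can be written~\cite{Plumer}. The relevant quantity is the intrinsic distribution $D(\HS)$, which the grains would show in the absence of interactions. A magnetometer records only the total moment of the interacting grains, and $D(\HS)$ has to be inferred from it.

Established approaches include the $\Delta H_{\rm C}$ method~\cite{Tagawa}, first-order reversal curve (FORC) diagrams~\cite{Pike,WZ}, and the $\Delta H(M,\Delta M)$ method~\cite{Berger05,Berger06}, which removes interactions at the mean-field level. Liu, Dahmen and Berger~\cite{LDB} tested the last of these on a square lattice of hysterons with exchange coupling $J$ and distribution width $\sigma$. Their simulations showed that it is accurate for $\sigma\gtrsim20J$, and that its failure at stronger coupling is accompanied by a loss of redundancy in the data. Later studies added dipolar fields~\cite{LDBdip}, nonuniform exchange~\cite{LHBD} and thermal relaxation~\cite{Hthermal}.

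Hovorka \textit{et al.}~\cite{H09,H10} went well beyond the mean-field regime by fitting reference functions of an interacting model to the data. Ruta \textit{et al.}~\cite{Ruta} found that FORC analysis fails when the reversal is correlated, and recovered the distribution by a grid search over a microscopic model. They also pointed out that such fits require the solution to be unique. These methods were validated numerically. To our knowledge, neither an exact inversion formula nor a proof of uniqueness has been given for the model of Ref.~\cite{LDB}.

We provide both, for every $J>0$. Several ingredients come from earlier work. Second-order reversal curves have been used to separate reversible from irreversible processes~\cite{WDL}. Gilbert \textit{et al.}~\cite{Gilbert} attributed the segments of a FORC ridge to particular configurations of neighbors. The order independence of the dynamics, and the device of holding one site fixed while the others relax, are taken from the random field Ising model, where they give exact loops on the Bethe lattice~\cite{Sethna,DSS,Shukla}. The new point is that, in a suitable field window, a single configuration of neighbors produces the whole signal, with a weight that does not depend on the switching field being probed.

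Section~\ref{sec:method} describes the method, Sec.~\ref{sec:model} defines the model, and Sec.~\ref{sec:rel} introduces two reliability measures. The results are stated in Sec.~\ref{sec:results} and summarized in Sec.~\ref{sec:sum}. Proofs are given in the appendices. We report no simulations or measurements.

\section{\label{sec:method}Loop Closure Method}

We write $h$ for $\HS$, let $F(h)=\int_0^hD(h')\,dh'$, and normalize $M$ to its saturation value. The $\Delta H(M,\Delta M)$ method compares a recoil curve with the major loop at equal $M$. If the interaction field is a function of $M$ alone, it cancels, and
\be
\Delta H=F^{-1}\Big(\frac{1-M}{2}\Big)-F^{-1}\Big(\frac{1-M-\Delta M}{2}\Big).
\label{eq:MF}
\ee
Exchange coupling violates this premise, because the field on a grain depends on the states of its own neighbors.

The loop closure method uses one more field reversal. Starting from negative saturation, the field is raised to $H_1$, lowered to $H_2$, and raised again to $H_3\le H_1$. Let $M_1$, $M_2$ and $M_3$ be the magnetizations at these three points. The measured quantity is the gap that remains in the minor loop,
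\be
G=M_1-M_3 .
\ee

Consider a lattice with $z$ neighbors per grain, and put
\be
\alpha=H_1-zJ,\quad H_2=zJ-h',\quad H_3=zJ+h .
\ee
Denote the gap at these fields by $g(h,h')$. We will prove that its average over the switching fields is
\be
\av{g(h,h')}=2\rho\,[F(h')-F(h)]
\label{eq:closure}
\ee
throughout the window
\be
0\le h\le h'\le\min(h+2J,\ \alpha).
\label{eq:window}
\ee
The factor $\rho$ depends on the lattice, $J$, $F$ and $H_1$, but not on $h$ or $h'$. It need not be calculated.

The loop closes at
\be
H_2+H_3=2zJ,
\label{eq:J}
\ee
which measures the exchange field. Its slope just before closure is $2\rho D(zJ-H_2)$. Repeating the loop for different $H_2$ at fixed $H_1$ therefore traces out $D$. Each closed loop restores the state reached at $H_1$, so the sample need not be saturated again.

Differentiation can be avoided. For $x\le\alpha$, choose points $0=x_0<\dots<x_m=x$ with spacings of at most $2J$, and form
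\be
C(x)=\sum_{l=1}^m g(x_{l-1},x_l),\qquad \hat F(x)=\frac{C(x)}{C(\alpha)} .
\label{eq:est}
\ee
Since $\av{C(x)}=2\rho F(x)$, the function $\hat F$ estimates
\be
F_\alpha(x)=F(x)/F(\alpha),\qquad 0\le x\le\alpha .
\ee
We set $\hat F=F_\alpha=1$ for $x>\alpha$. Section~\ref{sec:complete} shows how to obtain the factor $F(\alpha)$ and the part of the distribution above $\alpha$.

\section{\label{sec:model}Hysteron Model}

We use the random switching field hysteron model of Ref.~\cite{LDB}, on more general geometries. Grain $i$ is UP or DOWN, $S_i=\pm1$, and has an intrinsic switching field $h_i\ge0$. The $h_i$ are independent, with common density $D$. The local field on grain $i$ is
\be
H+\sum_jJ_{ij}S_j ,
\ee
where the sum runs over its neighbors and $J_{ij}=J_{ji}>0$. A DOWN grain flips when its local field exceeds $h_i$. An UP grain flips when its local field falls below $-h_i$. The temperature is zero, and $H$ changes quasistatically.

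A \emph{network} is any finite graph of $N$ grains, each with at least one neighbor, with arbitrary positive couplings. A \emph{lattice} is a connected graph, finite or infinite, with equivalent sites, $z\ge2$ neighbors per site, and uniform coupling $J$. The periodic square lattice of Ref.~\cite{LDB} is an example. On an infinite lattice, $M$ means $\av{S_i}$. In uniqueness statements the lattice is given, and $J$ and $D$ are unknown.

We define
\be
B_i=\sum_jJ_{ij},\qquad \Lambda=\max_i\Big(B_i-\min_jJ_{ij}\Big),
\ee
where the minimum is over the neighbors of $i$. Note that $\Lambda<\max_iB_i$. On a lattice, $B_i=zJ$ and $\Lambda=(z-1)J$.

Let $U$ be the set of grains that are UP at $H_1$. A grain of $U$ is \emph{isolated} if none of its neighbors belongs to $U$. Let $\rho_i$ be the probability that no neighbor of $i$ flips during the sweep to $H_1$ when $i$ is held UP. On a lattice $\rho_i$ is the same for all sites, and it is the factor $\rho$ of Eq.~(\ref{eq:closure}).

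\section{\label{sec:rel}Reliability Measures}

Both measures below are computed from the data and the number of grains, without a fit.

\subsection{Confidence Band}

On a finite lattice, the number of isolated grains will turn out to be $n=NC(\alpha)/2$. For a confidence level $1-\eta$ we define
\be
e_\eta=\sqrt{\frac{\ln(2/\eta)}{2n}} .
\label{eq:band}
\ee
Theorem~\ref{th:stat} shows that $e_\eta$ bounds the error of $\hat F$ at this level. It accounts for the finite size of the sample, but not for instrument noise.

\subsection{Exact Redundancy}

For $0\le h\le h'\le h''\le\min(h+2J,\alpha)$, let
\be
r_{\rm c}=g(h,h')+g(h',h'')-g(h,h'') .
\ee
The redundancy used in Ref.~\cite{LDB} holds in the mean-field approximation and deteriorates as $J/\sigma$ grows. In contrast, $r_{\rm c}$ vanishes in every sample and at every coupling, by Theorem~\ref{th:closure}. A nonzero value beyond the noise thus indicates a departure from the model itself.

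\section{\label{sec:results}Results}

\subsection{The closure law}

\begin{theorem}\label{th:closure}
Take any network or lattice and any values of the $h_i$. Let $H_2\le H_3\le H_1$ and $H_2+H_3\ge2\Lambda$. Then the state at $H_3$ is obtained from the state at $H_1$ by turning DOWN exactly those isolated grains for which
\be
H_3-B_i\le h_i<B_i-H_2 .
\label{eq:late}
\ee
\end{theorem}

The proof is in Appendix~\ref{app:closure}. It places no restriction on the avalanches that occur along the loop. Whatever they reverse has been restored by the time the window is entered.

On a lattice, the theorem says that $g(h,h')$ counts the isolated grains with $h\le h_i<h'$. The next result, proved in Appendix~\ref{app:stat}, says that these grains form an unbiased sample.

\begin{theorem}\label{th:stat}
Take any lattice, any $J>0$, and $F(\alpha)>0$.

(a) Equation~(\ref{eq:closure}) holds in the window~(\ref{eq:window}), and
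\be
\rho\ge[1-F(\alpha+2zJ)]^z .
\label{eq:rho}
\ee
On the square lattice also $\rho\ge[1-F(\alpha+4J)]^8$.

(b) On a finite lattice, condition on any state at $H_1$ with $n\ge1$. Then $\hat F$ is the empirical distribution function of $n$ independent draws from $F_\alpha$. With probability at least $1-\eta$,
\be
\sup_x|\hat F(x)-F_\alpha(x)|\le e_\eta .
\label{eq:DKW}
\ee

(c) The mean of $n$ is $N\rho F(\alpha)$. Moreover, $n\ge\mu/2$ with probability at least $1-4/\mu$, where
\be
\mu=\frac{N}{z^2+1}\,F(\alpha)\,[1-F(\alpha+2zJ)]^z .
\ee
\end{theorem}

\subsection{Comparison with the mean-field approximation}

Suppose that $F(\alpha)>0$ and $F(\alpha+2zJ)<1$. By Theorem~\ref{th:stat}, the error of $\hat F$ is of order $N^{-1/2}$ at every $J$. This is the order one would obtain by measuring the grains one at a time. The coupling error of Eq.~(\ref{eq:MF}), on the other hand, persists in large samples.

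For the distributions studied in Ref.~\cite{LDB}, the shape of $D$ on any interval inside its support fixes all parameters. For a Gaussian, $\ln D$ is quadratic in $h$. For a Lorentzian, truncated or not, $1/D$ is quadratic in $h$. For a lognormal distribution, $\ln(hD)$ is quadratic in $\ln h$. The averaged closure data at a single $H_1$ therefore return $\sigma$ exactly, for all $\sigma/J$.

The cost of strong coupling is a small signal. As an illustration, take a Gaussian of mean $h_0=5\sigma$, restricted to positive fields, on the square lattice. The bounds of Theorem~\ref{th:stat} give
\begin{align*}
\av n/N&\ge2\times10^{-3} &&(\sigma=5J,\ \alpha=h_0-\sigma),\\
\av n/N&\ge4\times10^{-6} &&(\sigma=5J,\ \alpha=h_0),\\
\av n/N&\ge7\times10^{-5} &&(\sigma=1.6J,\ \alpha=h_0-3\sigma).
\end{align*}
Both couplings lie outside the reliability range of Eq.~(\ref{eq:MF}). In the first case, $10^6$ grains contain on average at least $2000$ isolated ones, and $n=2000$ gives $e_{0.05}\approx0.03$. The method is thus most sensitive to the soft side of the distribution.

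\subsection{\label{sec:complete}The complete distribution}

Since $\sup_x|F_\alpha-F|=1-F(\alpha)$, Eq.~(\ref{eq:DKW}) implies
\be
\sup_x|\hat F-F|\le e_\eta+1-F(\alpha).
\label{eq:total}
\ee
A grain that is UP at the field $H_1-2zJ$ on the ascending major loop has $h_i<\alpha$. Hence
\be
1-F(\alpha)\le\tfrac12\big[1-\av{M(H_1-2zJ)}\big],
\ee
so the truncation error is also controlled by the data.

If $D$ has unbounded support, $\alpha$ may be taken arbitrarily large, and Eq.~(\ref{eq:est}) recovers all of $F$. For Gaussian, Lorentzian and lognormal tails,
\be
1-F(x+2zJ)=[1-F(x)]^{1+o(1)}\qquad(x\to\infty).
\ee
Choose $\alpha$ such that $1-F(\alpha)=N^{-1/(z+2)}$. Theorem~\ref{th:stat}(c) and Eq.~(\ref{eq:total}) then give, in probability,
\be
\sup_x|\hat F-F|\le N^{-1/(z+2)+o(1)}
\ee
at every fixed $J$.

Large values of $\alpha$ are not needed for uniqueness, because the major loop supplies the missing information.

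\begin{theorem}\label{th:cont}
Fix a lattice and a field $H_1$. Among all pairs $(J,D)$ with $F(\alpha-2zJ)>0$ and $F(\alpha+2zJ)<1$, the averaged gaps $\av G$ at this $H_1$ and the averaged major loop determine $J$ and $F$ uniquely.
\end{theorem}

The proof, in Appendix~\ref{app:cont}, fixes the normalization from one point of the major loop and then extends $F$ upward in steps of $2J$. Unlike Eq.~(\ref{eq:est}), this recursion requires probabilities to be computed within the model.

Some condition on the support is unavoidable. Let $h_-$ be its lower end, and suppose that its width is at most $2J$. On an infinite lattice, the first grain to flip then reverses all the others. The response is a rectangular loop that reveals only $h_-+zJ$.

\subsection{Recoil curves alone}

The data used by the $\Delta H(M,\Delta M)$ method already contain the full answer. Write $M(H_1,H_2)=\av{M_2}$ for the averaged recoil curve. We need two of its features. The first is its initial drop,
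\be
\delta M=\av{M_1}-M\big(H_1,(z-2)J-h_-\big).
\ee
The second is the decrease $\Delta\chi$ of the slope $\partial M/\partial H_2$ as $H_2$ is lowered through $2zJ-H_1$.

\begin{theorem}\label{th:recoil}
Take any finite or infinite lattice and any $J>0$. Let $D$ be continuous on $(h_-,\infty)$ and have unbounded support. If $H_1$ is so large that
\be
z^2\,[1-F(\alpha-2(z+1)J)]<1,
\label{eq:large}
\ee
then both one-sided slopes exist, and
\be
\Delta\chi=2\rho D(\alpha),\qquad \delta M=2\rho F(h_-+2J).
\label{eq:kink}
\ee
Within this class of models, the averaged major loop and recoil curves determine $J$ and $D$ uniquely.
\end{theorem}

The proof is in Appendix~\ref{app:recoil}. The factor $\rho$ cancels in $\Delta\chi/\delta M$, which gives the tail of $D$ up to a constant. The major loop determines the rest. The failure of Eq.~(\ref{eq:MF}) at strong coupling is therefore not caused by a lack of information in the recoil curves. Since $\Delta\chi$ and $\delta M$ can be very small, Theorem~\ref{th:recoil} is primarily a uniqueness result. It shows that an exact fit of this model to these curves has only one solution.

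\subsection{Nonuniform exchange and magnetostatic fields}

Theorem~\ref{th:closure} applies directly to grains with varying coordination numbers and couplings. An isolated grain switches up at $x_i=B_i+h_i$ and down at $y_i=B_i-h_i$. In the region $H_2\le H_3\le H_1$, $H_2+H_3\ge2\Lambda$, the theorem reads
\be
G=\frac2N\,\#\{i\text{ isolated}:\ x_i\ge H_3,\ y_i>H_2\}.
\ee
This is the response of independent Preisach units~\cite{Mayergoyz}. A mixed second difference of $G$ counts the points $(x_i,y_i)$ in a rectangle. The data thus yield the pair $(B_i,h_i)$ of every isolated grain with $B_i>\Lambda$.

Averaging with Eq.~(\ref{eq:iso}), and using the Jacobian $1/2$, we obtain in the interior of the region
\be
\frac{\partial^2\av G}{\partial H_2\,\partial H_3}
=\nu\Big(\frac{H_2+H_3}{2}\Big)\,D\Big(\frac{H_3-H_2}{2}\Big),
\label{eq:product}
\ee
where $\nu(t)=N^{-1}\sum_i\rho_i\,\delta(t-B_i)$. All dependence on the network is contained in the first factor. For unbounded support it has positive weight in $t>\Lambda$, because $\Lambda<\max_iB_i$ and all $\rho_i>0$. This weight can be small if the couplings are broadly distributed.

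The confidence band also carries over. Put $\alpha=H_1-\max_iB_i$, and retain the detected grains with $h_i<\alpha$. By Appendix~\ref{app:stat}, their switching fields are independent draws from $F_\alpha$.

Finally, suppose that magnetostatic interactions are represented by a mean field $-\kappa M$, and that the internal field $H-\kappa M$ varies monotonically during each sweep. Under these assumptions our results apply to the internal field. In terms of applied fields, Eq.~(\ref{eq:J}) becomes
\be
H_2+H_3=2zJ+\kappa(M_1+M_2).
\ee
Two loops with different $M_2$ then give both $\kappa$ and $zJ$.

\section{\label{sec:sum}Summary}

In the ferromagnetic hysteron model, the closing segment of a minor loop is due to isolated grains only, and these sample the intrinsic distribution below $\alpha$ without bias. This yields an exact inversion at every coupling strength, with a rigorous confidence band, and it extends to arbitrary exchange networks. For continuous distributions of unbounded support, the major loop and recoil curves alone also determine $J$ and $D(\HS)$ uniquely.

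These statements concern bistable grains at zero temperature. They do not cover thermal activation or dipolar fields beyond the mean-field level. We have not bounded the amplification of noise in the recursions behind Theorems~\ref{th:cont} and~\ref{th:recoil}, and the method remains to be tested on measured data.

\appendix

\section{\label{app:dyn}Properties of the Dynamics}

We recall the standard monotonicity argument~\cite{Sethna,DSS}. Local fields are nondecreasing in $H$ and in every $S_j$. When the field is raised from a stable state, only upward flips can therefore occur.

Let $H$ be the final field of such a sweep. Call a set $A$ \emph{closed} if it contains the initial UP grains, and no grain outside $A$ can flip at $H$ when exactly $A$ is UP. The UP set can never leave a closed set $A$, since the first grain to leave it could also flip in the state $A$. The sweep ends in a closed set, and hence in the smallest one. On an infinite lattice we perform the flips in rounds. Their limit is closed because each grain has finitely many neighbors.

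This has the following consequences. The first three also have analogues for decreasing fields.

(i) The final state does not depend on the order of the flips.

(ii) The final UP set can only grow if some $h_i$ are lowered or additional grains are held UP.

(iii) A grain flips if and only if it is unstable in the state reached while it is held fixed. If it flips, the final state is the same as if it had been flipped at the outset.

(iv) After the sweep to $H_1$, no grain outside $U$ flips as long as $H\le H_1$.

\section{\label{app:closure}Proof of the Closure Law}

By (iv), only grains of $U$ need be considered. Call a grain of $U$ \emph{late} if it is DOWN at $H_3$. A late grain $i$ flipped down at some field $H\ge H_2$ during the second sweep.

Let $X_i$ be the sum of $J_{ij}$ over the neighbors that were UP at the moment of this flip. Let $Y_i$ be the corresponding sum over the neighbors that are UP at $H_3$. The flip requires $H-B_i+2X_i<-h_i$, so that
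\be
h_i<B_i-H_2-2X_i .
\ee
Stability of the DOWN state at $H_3$ requires
\be
h_i\ge H_3-B_i+2Y_i .
\ee
Together these give
\be
H_2+H_3<2(B_i-X_i-Y_i).
\ee
If $X_i+Y_i>0$, then $X_i+Y_i\ge\min_jJ_{ij}$, and the right side is at most $2\Lambda$. This contradicts the hypothesis. Hence $X_i=Y_i=0$ for every late grain.

Suppose that a late grain $i$ has a neighbor $j\in U$. Since $Y_i=0$, the grain $j$ is late too. Since $X_i=0$, it flipped down before $i$, at a moment when $i$ was still UP. But then $X_j\ge J_{ij}>0$, which is impossible. Every late grain is therefore isolated.

Conversely, by (iv), the neighbors of an isolated grain stay DOWN throughout, and its local field is $H-B_i$. It flips down in the second sweep exactly when $h_i<B_i-H_2$. It then fails to return exactly when $h_i\ge H_3-B_i$. This is Eq.~(\ref{eq:late}). Q.E.D.

\section{\label{app:stat}Statistics of the Isolated Grains}

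An isolated grain flipped with all its neighbors DOWN, so $h_i<H_1-B_i$. If this inequality holds, we may flip $i$ first. It is then isolated exactly when no neighbor flips with $i$ held UP, and this event does not involve $h_i$. For every interval $I\subset[0,H_1-B_i)$ we thus have
\be
P(i\text{ isolated},\ h_i\in I)=\rho_i\int_ID(h)\,dh .
\label{eq:iso}
\ee
With Theorem~\ref{th:closure}, this proves Eq.~(\ref{eq:closure}) and $\av n=N\rho F(\alpha)$.

A grain with $h_j\ge H_1+B_j$ cannot flip in the first sweep. Therefore $\rho_i\ge\prod_j[1-F(H_1+B_j)]$, where the product is over the neighbors of $i$. On a lattice this is Eq.~(\ref{eq:rho}). On the square lattice, consider instead the ring of eight grains around $i$. Each has two neighbors in the ring. The first of them to flip has at most two UP neighbors, and so needs $h_j<\alpha+4J$. This gives the second bound and completes part (a).

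For part (b), take any network and any set $A$ of grains. By Appendix~\ref{app:dyn}, $U=A$ holds exactly when $A$ is closed and its members can be flipped one after another. The first condition involves only grains outside $A$. For an isolated member $i$ of $A$, the second condition is $h_i<H_1-B_i$, wherever $i$ stands in the sequence. The flip of $i$ affects no other member of $A$.

The event $U=A$ is thus the intersection of these single-grain conditions with an event that involves only the remaining grains. Given $U=A$, the switching fields of the isolated grains are independent, each distributed as $D$ restricted to $[0,H_1-B_i)$. If we also condition on which of them lie below $\alpha=H_1-\max_iB_i$, those that do are independent with distribution function $F_\alpha$. On a lattice, all of them do.

By Theorem~\ref{th:closure}, $NC(x)/2$ is the number of isolated grains with $h_i<x$, so $\hat F$ is their empirical distribution function. The Dvoretzky--Kiefer--Wolfowitz inequality, with Massart's constant~\cite{DKW,Massart}, states that for $n$ independent draws
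\be
P\big(\sup_x|\hat F-F_\alpha|>t\big)\le2e^{-2nt^2}\qquad(t>0).
\ee
Taking $t=e_\eta$ proves (b).

For part (c), note that at most $z^2+1$ grains lie within distance two of any grain. We can therefore choose at least $N/(z^2+1)$ grains at mutual distances of three or more. For each, consider the event that $h_i<\alpha$ and that all its neighbors have $h_j\ge\alpha+2zJ$. These events are independent, and each makes its grain isolated. Hence $n$ is at least a binomial variable whose mean is at least $\mu$. The variance of this variable does not exceed its mean, and Chebyshev's inequality gives the claim. Q.E.D.

\section{\label{app:cont}Continuation along the Major Loop}

Put $K=2J$. Let $u(s)$ be the probability that a grain is UP at the field $s+zJ$ on the ascending major loop. A DOWN grain with $k$ UP neighbors flips there if $h_i<s+kK$, which has probability $p_k=F(s+kK)$.

Hold a grain $0$ DOWN, and let $w_k$ be the probability that exactly $k$ of its neighbors end UP. By (iii),
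\be
u(s)=\sum_{k=0}^zw_k\,p_k .
\label{eq:u}
\ee
We use three properties of this formula.

First, the $w_k$ depend only on $p_0,\dots,p_{z-1}$. A grain that flips with all $z$ neighbors UP is not a neighbor of $0$, and it triggers no further flips.

Second,
\be
w_z\ge p_0^{\,z},\qquad w_0\ge(1-p_{z-1})^z .
\label{eq:w}
\ee
Indeed, a neighbor with $h_j<s$ always flips, and one with $h_j\ge s+(z-1)K$ never does.

Third, suppose that another model has $p'_k\ge p_k$ for all $k$. Then
\be
u'-u\ge\sum_kw_k\,(p'_k-p_k).
\label{eq:mono}
\ee
To see this, generate both models from the same uniform random numbers $\xi_j$, letting grain $j$ flip with $k$ UP neighbors if $\xi_j<p_k$, or $\xi_j<p'_k$, respectively. By (ii), grain $0$ has at least as many UP neighbors in the primed model. Since $p'_k$ is nondecreasing in $k$, we get $u'\ge\sum_kw_kp'_k$.

We now prove Theorem~\ref{th:cont}. Its hypotheses imply $\rho F(\alpha)>0$. By Theorem~\ref{th:closure} and Eq.~(\ref{eq:closure}), $2zJ$ is the supremum of $H_2+H_3$ over the loops with $\av G>0$. Two models with the same data therefore have the same $J$. By Eq.~(\ref{eq:closure}), they also satisfy $F'=cF$ on $[0,\alpha]$ for some $c>0$.

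At $s=\alpha-zK$ we have $p'_k=cp_k>0$ for all $k$. If $c>1$, Eq.~(\ref{eq:mono}) gives $u'\ge cu>u$, a contradiction. The case $c<1$ follows by exchanging the models. Hence $c=1$.

Suppose now that $F$ is known on $[0,y]$, with $y\ge\alpha$. For $y<h\le y+K$, take $s=h-zK$. Then $p_0,\dots,p_{z-1}$ are known, and with them all the $w_k$. Since $p_0>0$, Eq.~(\ref{eq:w}) gives $w_z>0$, and
\be
F(h)=\frac1{w_z}\Big[u(s)-\sum_{k<z}w_kp_k\Big].
\ee
Induction determines $F$ everywhere. Q.E.D.

\section{\label{app:recoil}Inversion of the Recoil Curves}

Put $K=2J$ and $\beta=-H_2-zJ$. In the second sweep, an UP grain with $l$ DOWN neighbors flips if $h_i<\beta+lK$.

Let $n_1$ be the number of neighbors of grain $0$ that are UP at $H_1$ when $0$ is held DOWN. Let $n_2$ be the number that are DOWN at $H_2$ when $0$ is held UP during both sweeps. Neither number involves $h_0$. By (iii), grain $0$ is UP at $H_2$ exactly when
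\be
\beta+n_2K\le h_0<\alpha+n_1K .
\ee
With $W_{kl}=P(n_1=k,\,n_2=l)$, this event has probability
\be
m=\sum_{k,l}W_{kl}\,[F(\alpha+kK)-F(\beta+lK)]_+ ,
\label{eq:m}
\ee
where $[t]_+=\max(t,0)$. The recoil curve is $M(H_1,H_2)=2m-1$.

\emph{Initial drop.} Let $\beta+(z-1)K\le h_-$. No neighbor of $0$ can then flip back while $0$ is held UP, so $P(n_2=z)=\rho$. Also, $F(\beta+lK)=0$ for $l<z$. Condition~(\ref{eq:large}) implies $\alpha>h_-+K$, so all brackets in Eq.~(\ref{eq:m}) are nonnegative. It follows that
\be
m=u(\alpha)-\rho\,F(\beta+zK).
\label{eq:foot}
\ee
At $\beta+(z-1)K=h_-$, this is the stated formula for $\delta M$.

\emph{Change of slope.} Write $\beta=\alpha-zK+\epsilon$ with $|\epsilon|<K$. The only bracket in Eq.~(\ref{eq:m}) that can be negative is the one with $(k,l)=(0,z)$.

We claim that $W_{0z}=\rho$. If $n_1=0$, every neighbor of $0$ has $h_j\ge\alpha>\beta+(z-1)K$, and cannot flip back while $0$ is UP. So $n_2=z$ then requires that no neighbor flipped in the first sweep with $0$ held UP. Conversely, that event implies $n_1=0$ and $n_2=z$. This proves the claim, and hence
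\begin{align}
m={}&\sum_{k,l}W_{kl}\,[F(\alpha+kK)-F(\beta+lK)]\nonumber\\
&+\rho\,[F(\alpha+\epsilon)-F(\alpha)]_+ .
\label{eq:split}
\end{align}

Next we show that the $W_{kl}$ are differentiable at $\epsilon=0$. A grain that flips back with all $z$ neighbors DOWN does not affect $n_2$, so the threshold $\beta+zK$ is irrelevant to the $W_{kl}$. The thresholds that remain keep their order,
\be
\beta<\dots<\beta+(z-1)K<\alpha<\dots<\alpha+zK .
\ee

Put $x=\alpha-(z+1)K$ and $q=1-F(x)$. Call a grain \emph{hard} if $h_j\ge x$. Since $x<\beta$, all other grains flip in both sweeps, whatever their neighbors do. Let $\mathcal C$ consist of $0$ and the hard grains joined to it through hard grains. Then $n_1$ and $n_2$ are determined by the switching fields in $\mathcal C\setminus\{0\}$.

There are at most $z^{2v}$ connected sets of $v$ grains that contain $0$, because each is traced out by a walk of $2(v-1)$ steps from $0$. By Eq.~(\ref{eq:large}), $z^2q<1$, so $\mathcal C$ is finite with probability one. Therefore
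\be
W_{kl}=\sum_{\mathcal C}F(x)^{|\partial\mathcal C|}\,P_{\mathcal C}(\beta).
\label{eq:series}
\ee
Here $\partial\mathcal C$ is the set of outside neighbors of $\mathcal C$. The factor $P_{\mathcal C}$ is the probability that all grains of $\mathcal C\setminus\{0\}$ are hard and that $(n_1,n_2)=(k,l)$, given that no grain of $\partial\mathcal C$ is hard.

As a function of $\beta$, $P_{\mathcal C}$ is a polynomial in $F(\beta),\dots,F(\beta+(z-1)K)$, and so is continuously differentiable. Each grain has $z$ moving thresholds, across which probability moves at a rate of at most $D_*=\max_{[x,\alpha]}D$. For $|\mathcal C|=v\ge2$ this gives
\be
|dP_{\mathcal C}/d\beta|\le zD_*\,(v-1)\,q^{v-2}.
\ee
Since $z^2q<1$, the differentiated series~(\ref{eq:series}) converges uniformly.

The sum in Eq.~(\ref{eq:split}) is thus differentiable at $\epsilon=0$. The slope of the last term jumps there from $0$ to $\rho D(\alpha)$. The point $\epsilon=0$ is $H_2=2zJ-H_1$, and $\partial M/\partial H_2=-2\,\partial m/\partial\beta$. Hence $\Delta\chi=2\rho D(\alpha)$.

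\emph{Uniqueness.} The major loop leaves negative saturation at $H=zJ+h_-$. Unbounded support ensures $\rho>0$. By Eq.~(\ref{eq:foot}), the recoil curves with large $H_1$ therefore begin to fall at $H_2=zJ-h_-$. Two models with the same data consequently share $J$ and $h_-$.

By Eq.~(\ref{eq:kink}), they also share $D(\alpha)/F(h_-+K)$ for all large $\alpha$. Integration gives $1-F'=c\,(1-F)$ on some interval $[y,\infty)$, with $c>0$. If $c<1$, then $p'_k>p_k$ for all $k$ at $s=y$, and Eq.~(\ref{eq:mono}) gives $u'>u$. The case $c>1$ is excluded by exchanging the models. So $F'=F$ on $[y,\infty)$.

For $y-K\le s<y$, we now have $p'_k=p_k$ for all $k\ge1$. If $p'_0>p_0$, Eqs.~(\ref{eq:w}) and (\ref{eq:mono}) give
\be
u'-u\ge(1-p_{z-1})^z\,(p'_0-p_0)>0,
\ee
again a contradiction. The case $p'_0<p_0$ is symmetric. The two distribution functions therefore agree on $[y-K,\infty)$, and after finitely many such steps they agree everywhere. Q.E.D.

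\end{document}
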